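\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Claim]{claim}
\newenvironment{clproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\Cc}{\mathscr{C}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fker}{f_{\mathrm{ker}}}
\newcommand{\fdual}{f_{\mathrm{dual}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the almost linear kernel for\\
distance-$r$ independent sets on nowhere dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A set of vertices is distance-$r$ independent if no two of its members are
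joined by a path of length at most $r$. Pilipczuk and Siebertz proved that
the problem of finding $k$ such vertices has a kernel with
$O(k^{1+\eps})$ vertices on every nowhere dense class of graphs. We give a
short proof of their theorem. It uses only two basic properties of these
classes: orders with small weak reachability sets, and uniform
quasi-wideness with no bounds on its parameters. The same lemmas give the
almost linear duality between distance domination and distance independence.
\end{abstract}

\section{Introduction}

\paragraph{Independence and domination.}
For a vertex $v$ of a graph $G$, let $N_r[v]$ be the set of vertices at
distance at most $r$ from $v$, and for a set $X$ let
$N_r[X]=\bigcup_{v\in X}N_r[v]$. We say that $X$ \emph{$r$-dominates} a set
$A$ if $A\subseteq N_r[X]$, and that $X$ is \emph{$r$-independent} if any
two of its vertices are at distance more than $r$. By $\alpha_r(G,A)$ we
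denote the largest size of a subset of $A$ that is $r$-independent in $G$.
The annotated \textsc{Distance-$r$ Independent Set} problem asks, given
$G$, $A$ and $k$, whether $\alpha_r(G,A)\geq k$.

\paragraph{Sparsity and kernels.}
A class $\Cc$ of graphs is \emph{nowhere dense}~\cite{NO} if for every $s$
some complete graph cannot be obtained from any subgraph of a member of
$\Cc$ by contracting disjoint connected subgraphs of radius at most $s$.
For \textsc{Distance-$r$ Dominating Set}, Drange et al.~\cite{Drange} found
linear kernels on classes of bounded expansion, and Eickmeyer et
al.~\cite{Eickmeyer} found almost linear kernels on nowhere dense classes.
Building on these works, Pilipczuk and Siebertz~\cite{PS} proved the
counterpart for independence.

\begin{restatable}{theorem}{kernelthm}\label{thm:kernel}
For every nowhere dense class $\Cc$ there is a function $\fker$ such that
the following holds for each integer $r\geq 1$ and real $\eps>0$. From
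$G\in\Cc$, $A\subseteq V(G)$ and an integer $k\geq 1$ one can compute in
polynomial time sets $Y\subseteq V(G)$ and $B\subseteq Y\cap A$ with
$|Y|\leq \fker(r,\eps)\cdot k^{1+\eps}$ and
\[\alpha_r(G,A)\geq k\iff \alpha_r(G[Y],B)\geq k.\]
\end{restatable}

The statement in~\cite{PS} also allows the algorithm to report that
$\alpha_r(G,A)<k$. We will not need this outcome.

The proof in~\cite{PS} starts from an approximate
distance-$\lfloor r/2\rfloor$ dominating set. This set is supplied by a
duality theorem, which rests on hitting sets in bounded VC-dimension, on
the kernel of~\cite{Eickmeyer}, and on an inequality of
Dvo\v{r}\'ak~\cite{Dvorak}. The proof then uses two closure lemmas, the
almost linear bound on the number of projection profiles, and polynomial
bounds for uniform quasi-wideness. Later work has extended the method to
more problems, with similar tools. Einarson and Reidl~\cite{ER} organized
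it around \emph{water lilies} for classes of bounded expansion, and Ahn,
Kim and Kwon~\cite{AKK} treated general packing and covering problems on
nowhere dense classes.

\paragraph{Contribution: kernelization.}
We prove Theorem~\ref{thm:kernel} without any of these tools. The only
results we import are two standard properties of nowhere dense classes,
Theorems~\ref{thm:order} and~\ref{thm:uqw} below. Both also underlie the
original proof.

Suppose that the $n$ vertices of $G$ are ordered so that weak reachability
sets of radius $6r$ have size at most $c$. One greedy scan either finds a
solution or splits $A$ into fewer than $ck$ parts with a useful property:
whatever an $r$-independent subset of $A$ dominates within one part is
already dominated by at most $c$ of its members. Each part can therefore be
replaced by a domination core for sets of size $c$, and such a core has
$c^{O(1)}$ vertices. This gives an equivalent instance with
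$c^{O(1)}\cdot k$ vertices. Since $c=n^{o(1)}$, the reduction keeps
shrinking the graph until $n=O(k^{1+\eps})$.

The new step is the partition, Lemma~\ref{lem:partition}. Its proof
combines several known ideas. The smallest vertex of a ball serves as a
dominator in the work of Akhoondian Amiri et al.~\cite{AORS}. Greedy
comparison of domination and independence along an order goes back to
Dvo\v{r}\'ak~\cite{Dvorak}. Grouping vertices by the largest element of a
weak reachability set is familiar from bounds on neighborhood
complexity~\cite{RSS,Eickmeyer}. From~\cite{PS} we keep the exchange of one
solution vertex for another, and the use of the fact that two solution
vertices cannot both be within distance $\lfloor r/2\rfloor$ of one vertex.

\paragraph{Contribution: duality.}
The duality theorem of~\cite{PS} is no longer needed for the kernel, but it
follows quickly from the same lemmas.

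\begin{restatable}{theorem}{dualitythm}\label{thm:duality}
For every nowhere dense class $\Cc$ there is a function $\fdual$ such that
the following holds for each integer $d\geq 1$ and real $\eps>0$. From
$G\in\Cc$ and $A\subseteq V(G)$ one can compute in polynomial time a set of
at most $\fdual(d,\eps)\cdot\alpha_{2d+1}(G,A)^{1+\eps}$ vertices that
$d$-dominates $A$.
\end{restatable}

\paragraph{Organization.}
Section~\ref{sec:prelims} states the two imported results, and
Section~\ref{sec:cores} constructs domination cores.
Theorem~\ref{thm:kernel} is proved in Section~\ref{sec:kernel} and
Theorem~\ref{thm:duality} in Section~\ref{sec:duality}.

\section{Preliminaries}\label{sec:prelims}

Fix a nowhere dense class $\Cc$. Adding all subgraphs of its members keeps
it nowhere dense, so we assume that $\Cc$ is closed under subgraphs.

\paragraph{Algorithmic aspects.}
As in~\cite{PS}, polynomial running times have an absolute constant as
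exponent. Only the multiplicative constant may depend on $\Cc$, the radius
and $\eps$.

\paragraph{Weak reachability.}
Let the vertices of $G$ be linearly ordered. The \emph{weak reachability
set} $W_s[v]$ consists of the vertices $x$ such that some path of length at
most $s$ from $v$ to $x$ has $x$ as its smallest vertex. In particular
$v\in W_s[v]$. These sets are found by running, for each $x$, a
breadth-first search from $x$ among the vertices not smaller than $x$. The
definition immediately gives:
\begin{equation}\label{eq:min}
\text{if $G[X]$ is connected and $|X|\leq s+1$, then
$\min X\in W_s[v]$ for all $v\in X$.}
\end{equation}

The existence of the following orders comes from the work of
Zhu~\cite{Zhu} and of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO}. The
algorithmic form is due to Grohe, Kreutzer and Siebertz.

\begin{theorem}[{\cite[Corollary 6.8 in the arXiv version]{GKS}}]
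\label{thm:order}
For every integer $s\geq1$ and real $0<\delta<1$ there is a constant
$K\geq 1$ such that, given an $n$-vertex graph $G\in\Cc$, one can compute in
polynomial time an order of $V(G)$ with $|W_s[v]|\leq Kn^{\delta}$ for
all~$v$.
\end{theorem}

In~\cite{GKS} the bound is $n^\delta$ for all sufficiently large $n$. The
constant $K$ covers the smaller graphs, which we order arbitrarily.

\paragraph{Uniform quasi-wideness.}
We use this property only in its original form, with no bounds and no
algorithm.

\begin{theorem}[\cite{NO}]\label{thm:uqw}
For every $r$ there is $s$, and then for every $p$ there is $\ell\geq 1$,
with the following property. If $G\in\Cc$ and $X\subseteq V(G)$ has at least
$\ell$ vertices, then there is a set $S$ of at most $s$ vertices such that
some $p$ vertices of $X\setminus S$ form an $r$-independent set in $G-S$.
\end{theorem}

\section{Domination cores in nowhere dense classes}\label{sec:cores}

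An \emph{$(r,q)$-core} of a set $F\subseteq V(G)$ is a subset
$F'\subseteq F$ such that every set of at most $q$ vertices of $G$ that
$r$-dominates $F'$ also $r$-dominates $F$. Cores originate in the work of
Dawar and Kreutzer~\cite{DK}, and cores of polynomial size are known to be
computable~\cite{KRS}. We claim no novelty for this section, but we give
full proofs.

An \emph{$r$-semi-ladder of order $t$} consists of vertices
$a_1,\dots,a_t$ and $v_1,\dots,v_t$ such that $a_i\notin N_r[v_i]$ for all
$i$, and $a_j\in N_r[v_i]$ for all $i<j$. The notion, the next lemma and its
proof are due to Fabia\'nski et al.~\cite{FPST}.

\begin{lemma}\label{lem:ladder}
For every $r\geq1$ there is $\ell=\ell(r)\geq 1$ such that no graph in
$\Cc$ has an $r$-semi-ladder of order $\ell$.
\end{lemma}

\begin{proof}
Take $s$ and $\ell$ from Theorem~\ref{thm:uqw} for radius $2r$ and
$p=2(r+2)^s+1$. Suppose that $G\in\Cc$ has an $r$-semi-ladder of order
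$\ell$. The vertices $a_i$ are distinct, so there is a set $S$ with
$|S|\leq s$ such that $p$ of them form a $2r$-independent set in $G-S$. By
the pigeonhole principle, three of these, say $a_h,a_i,a_j$ with $h<i<j$,
have the same value of $\min(\dist_G(\cdot,x),r+1)$ for every $x\in S$.

There are paths of length at most $r$ from $v_h$ to $a_i$ and to $a_j$. They
cannot both avoid $S$, so one of them passes through some $x\in S$. The
vertex $a_h$ is exactly as far from $x$ as $a_i$ and $a_j$ are. Hence
$a_h\in N_r[v_h]$, a contradiction.
\end{proof}

We build a core by repeatedly passing to a large common neighborhood.
Arguments of this kind are used for biclique-free graphs by Philip, Raman
and Sikdar~\cite{PRS}, and for semi-ladder-free hypergraphs by
Guillemot~\cite{Guillemot}.

\begin{lemma}\label{lem:core}
Let $r\geq 1$ and $\ell=\ell(r)$. Given $G\in\Cc$, $F\subseteq V(G)$ and an
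integer $q\geq 1$, one can compute in polynomial time an $(r,q)$-core of $F$
with fewer than $(q+1)^\ell$ vertices.
\end{lemma}

\begin{proof}
A core of a core is a core. So it suffices, when $|F|\geq(q+1)^\ell$, to
find $a\in F$ such that $F\setminus\{a\}$ is an $(r,q)$-core of $F$.

Put $F_0=F$. For $i=1,2,\dots$, as long as possible, choose a vertex $v_i$
such that $F_i:=F_{i-1}\cap N_r[v_i]$ satisfies
\[\frac{|F_{i-1}|}{q+1}\leq |F_i|<|F_{i-1}|.\]
Let $F_t$ be the last set obtained. Any vertices
$a_i\in F_{i-1}\setminus F_i$ form an $r$-semi-ladder of order $t$ with the
$v_i$. Hence $t<\ell$ and $|F_t|\geq q+1$.

Choose any $a\in F_t$, and let $D$ be a set of at most $q$ vertices with
$a\notin N_r[D]$. No vertex of $D$ $r$-dominates all of $F_t$. Since the
process has stopped, each of them $r$-dominates fewer than $|F_t|/(q+1)$
vertices of $F_t$. So more than $|F_t|/(q+1)\geq 1$ vertices of $F_t$ lie
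outside $N_r[D]$, and $D$ does not $r$-dominate $F\setminus\{a\}$.
\end{proof}

\section{Kernelization}\label{sec:kernel}

We restate the theorem to be proved.

\kernelthm*

Fix $r\geq1$ and put $d=\lfloor r/2\rfloor$, so that $2d\leq r\leq 2d+1$.
The key lemma holds for all graphs.

\begin{lemma}\label{lem:partition}
Let $G$ be a graph with an order on $V(G)$, let $c=\max_v|W_{6r}[v]|$, and
let $A\subseteq V(G)$. In polynomial time one can compute an
$r$-independent set $J\subseteq A$, a set $Z$ with $|Z|\leq c|J|$ that
$d$-dominates $A$, and a partition $(A_z)_{z\in Z}$ of $A$ into possibly
empty parts, such that the following holds. For every $z\in Z$, every
$r$-independent set $I\subseteq A$ has a subset $I'$ with
\[|I'|\leq c\qquad\text{and}\qquad A_z\cap N_r[I]\subseteq N_r[I'].\]
\end{lemma}

\begin{proof}
Write $m(v)=\min N_d[v]$. Scan the vertices $v\in A$ by non-increasing
$m(v)$, and put a vertex into $J$ if it is at distance more than $r$ from
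all vertices put there before. Then $J$ is $r$-independent, and
\begin{equation}\label{eq:greedy}
\text{for each $b\in A$ there is $j\in J$ with $\dist(b,j)\leq r$ and
$m(j)\geq m(b)$.}
\end{equation}
Let $Z=\bigcup_{j\in J}W_{3r}[j]$. Then $|Z|\leq c|J|$.

\begin{claim}\label{cl:hit}
If $a,b\in A$ are joined by a path $P$ of length at most $r$, then
$W_{3r}[a]\cap Z$ contains $m(b)$ or a vertex of $P$.
\end{claim}

\begin{clproof}
Take $j$ as in~\eqref{eq:greedy}, and let $Q$ and $R$ be shortest paths from
$b$ to $m(b)$ and to $j$, respectively. As $r\leq 2d+1$, all vertices of $Q$
and $R$ lie in $N_d[b]\cup N_d[j]$, so none is smaller than $m(b)$. The
smallest vertex of $P\cup Q\cup R$ is therefore $m(b)$ or a vertex of $P$.
This union is connected and has at most $3r+1$ vertices. By~\eqref{eq:min},
its smallest vertex lies in $W_{3r}[a]$ and in $W_{3r}[j]\subseteq Z$.
\end{clproof}

Taking $b=a$ shows that, for each $a\in A$, the set $W_{3r}[a]\cap Z$
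contains $a$ or $m(a)$. Thus $Z$ $d$-dominates $A$, and we obtain a
partition of $A$ by setting
\[A_z=\{a\in A:\ z=\max(W_{3r}[a]\cap Z)\}.\]
If $a\in A_z$ and $x\in W_{3r}[a]\cap Z$, then $x\leq z$. So $x$ is the
smallest vertex on the union of the two paths witnessing
$x,z\in W_{3r}[a]$, and~\eqref{eq:min} gives
\begin{equation}\label{eq:guard}
W_{3r}[a]\cap Z\subseteq W_{6r}[z]\qquad\text{for all }a\in A_z.
\end{equation}

Now fix $z\in Z$ and an $r$-independent set $I\subseteq A$, which we may
assume is nonempty. For each $x\in W_{6r}[z]$ choose a vertex $b_x\in I$
nearest to $x$, and let $I'$ be the set of chosen vertices. Then
$|I'|\leq c$. Let $a\in A_z$ be joined to some $b\in I$ by a path $P$ of
length at most $r$. By Claim~\ref{cl:hit} and~\eqref{eq:guard}, some
$x\in W_{6r}[z]$ lies on $P$ or equals $m(b)$.
\begin{itemize}
\item If $x$ lies on $P$, then
  $\dist(a,b_x)\leq\dist(a,x)+\dist(x,b)\leq r$.
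\item If $x=m(b)$, then $\dist(b,b_x)\leq 2\,\dist(x,b)\leq 2d\leq r$.
  Since $I$ is $r$-independent, $b_x=b$.
\end{itemize}
In both cases $a\in N_r[b_x]\subseteq N_r[I']$.
\end{proof}

One round of the reduction replaces every part by a core and then restores
short distances. From now on $\ell=\ell(r)$.

\begin{lemma}\label{lem:round}
Let $G\in\Cc$ be given with an order on $V(G)$, let $c=\max_v|W_{6r}[v]|$,
and let $A\subseteq V(G)$. In polynomial time one can compute an
$r$-independent set $J\subseteq A$ and sets $Y\subseteq V(G)$ and
$B\subseteq Y\cap A$ such that
\[\alpha_r(G[Y],B)=\alpha_r(G,A)\qquad\text{and}\qquad
|Y|\leq r(c+1)^{\ell+2}|J|.\]
\end{lemma}

\begin{proof}
Take $J$, $Z$ and $(A_z)_{z\in Z}$ from Lemma~\ref{lem:partition}. Use
Lemma~\ref{lem:core} to find an $(r,c)$-core $B_z$ of each $A_z$, and let
$B=\bigcup_{z\in Z}B_z$. Then $|B|\leq c(c+1)^\ell|J|$.

\begin{claim}\label{cl:exchange}
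$\alpha_r(G,B)=\alpha_r(G,A)$.
\end{claim}

\begin{clproof}
Among the largest $r$-independent subsets of $A$, take one with as few
vertices outside $B$ as possible. Suppose that it has the form
$I\cup\{a\}$ with $a\notin I\cup B$, and let $a\in A_z$. Let $I'\subseteq I$
be given by Lemma~\ref{lem:partition} for $z$. The set $I'$ has at most $c$
vertices and does not $r$-dominate $a$. Hence it fails to $r$-dominate some
$a'\in B_z$. By the choice of $I'$ we have $a'\notin N_r[I]$. So
$I\cup\{a'\}$ is an $r$-independent set of the same size with fewer vertices
outside $B$, a contradiction.
\end{clproof}

The last step is a form of the short-path closure
of~\cite{Drange,Eickmeyer}. For each $b\in B$ and $x\in W_r[b]$, put into
$Y$ the vertices of one shortest path from $b$ to $x$. Each $b$ contributes
at most $1+r(c-1)\leq rc$ vertices, including $b$ itself, which gives the
bound on $|Y|$. If $a,b\in B$ are at distance at most $r$ in $G$, then the
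smallest vertex $x$ of a shortest path between them lies in
$W_r[a]\cap W_r[b]$. Hence
\[\dist_{G[Y]}(a,b)\leq\dist_G(a,x)+\dist_G(x,b)\leq r.\]
Distances cannot decrease in a subgraph, so
$\alpha_r(G[Y],B)=\alpha_r(G,B)$, and Claim~\ref{cl:exchange} finishes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Put $\beta=\eps/(1+\eps)$, and take $K$ from Theorem~\ref{thm:order} for
$s=6r$ and $\delta=\beta/(\ell+2)$. If $A$ is empty, return
$Y=B=\emptyset$. Otherwise we maintain sets $Y\subseteq V(G)$ and
$B\subseteq Y\cap A$ with $\alpha_r(G[Y],B)=\alpha_r(G,A)$, starting from
$Y=V(G)$ and $B=A$. In each round we order the graph $G[Y]\in\Cc$ by
Theorem~\ref{thm:order} and apply Lemma~\ref{lem:round} to $G[Y]$ and $B$,
obtaining $J$, $Y'$ and $B'$.
\begin{itemize}
\item If $|J|\geq k$, then $\alpha_r(G,A)\geq k$. Return a $k$-element subset
  of $J$ as both $Y$ and $B$. It induces an edgeless graph, so the output is
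  a yes-instance as well.
\item If $|J|<k$ and $Y'\neq Y$, start a new round with $Y'$ and $B'$.
\item If $|J|<k$ and $Y'=Y$, return $Y$ and $B$.
\end{itemize}
There are at most $|V(G)|$ rounds, so the running time is polynomial. In the
last case we have $c+1\leq 2K|Y|^\delta$, and therefore
\[|Y|=|Y'|\leq r(2K)^{\ell+2}\,|Y|^{\beta}\,k.\]
Since $1-\beta=1/(1+\eps)$, this says that
$|Y|\leq\bigl(r(2K)^{\ell+2}\bigr)^{1+\eps}\cdot k^{1+\eps}$.
\end{proof}

The two refinements noted in~\cite{PS} also follow. On a class of bounded
expansion, an order with constant $c$ can be computed in linear
time~\cite{Dvorak}, so a single round gives a kernel with $O(k)$ vertices.
On an effectively nowhere dense class, $\ell$ and $K$ are
computable~\cite{GKS}, so $\fker$ is computable and the algorithm can take
$r$ and a rational $\eps$ as input.

\section{Domination and independence duality}\label{sec:duality}

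We finish with the second theorem of the introduction.

\dualitythm*

\begin{proof}
Put $r=2d+1$, $\ell=\ell(d)$, $\beta=\eps/(1+\eps)$ and
$\alpha=\alpha_r(G,A)$. We may assume that $A$ is nonempty, so
$\alpha\geq1$. Take $K$ from Theorem~\ref{thm:order} for $s=6r$ and
$\delta=\beta/(2\ell)$. For $q=1,2,\dots$ proceed as follows.

Compute a $(d,q)$-core $B$ of $A$ with $|B|\leq(2q)^\ell$, using
Lemma~\ref{lem:core}. Form $Y$ by adding to $B$ one shortest path for each
pair of vertices of $B$ at distance at most $r$. Then
$|Y|\leq r|B|^2\leq r(2q)^{2\ell}$, so Theorem~\ref{thm:order} orders $G[Y]$
with $c\leq K|Y|^\delta\leq 2rKq^\beta$. Apply Lemma~\ref{lem:partition} to
$G[Y]$ and $B$, obtaining $J$ and $Z$. The set $Z$ $d$-dominates $B$ in
$G[Y]$, hence in $G$. By the choice of $Y$, the set $J\subseteq B$ is
$r$-independent in $G$, so
\[|Z|\leq c|J|\leq 2rKq^{\beta}\alpha.\]

Return $Z$ as soon as $|Z|\leq q$. It then $d$-dominates $A$, because $B$ is
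a $(d,q)$-core. The stopping condition holds for $q=|V(G)|$, so the running
time is polynomial. It also holds whenever $q\geq(2rK\alpha)^{1+\eps}$, so
the returned set has at most
$\lceil(2rK\alpha)^{1+\eps}\rceil\leq 2(2rK)^{1+\eps}\alpha^{1+\eps}$
vertices.
\end{proof}

\end{document}
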